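# The discrete Kowalevski top

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler and Lagrange tops have long had integrable Lagrangian discretizations. We construct one for the third classical integrable case, the Kowalevski top. It is an explicit birational Poisson map of $e(3)^*$, has no real singularities for any time step, and has two commuting polynomial integrals. The construction extends to the Kowalevski gyrostat in two fields and to all the $so(p,q)$ tops of Reyman and Semenov-Tian-Shansky. We give discrete Lagrangians and Lax pairs, prove Liouville integrability, and identify the maps with explicit translations on Jacobians.

## 1. Introduction

### 1.1 The problem and previous results

The phase space of a heavy top is $e(3)^*=\mathbb R^6\ni(m,\gamma)$, with the bracket
$$\{m_i,m_j\}=\varepsilon_{ijk}m_k,\qquad \{m_i,\gamma_j\}=\varepsilon_{ijk}\gamma_k,\qquad\{\gamma_i,\gamma_j\}=0$$
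and Casimirs $|\gamma|^2$ and $l=m\cdot\gamma$. A Hamiltonian $H$ generates the flow
$$\dot m=m\times\nabla_mH+\gamma\times\nabla_\gamma H,\qquad \dot\gamma=\gamma\times\nabla_mH. \tag{1}$$
For $v\in\mathbb R^3$ write $v_+=v_1+iv_2$. The Kowalevski top [Ko] has Hamiltonian and additional integral
$$H_0=\tfrac12(m_1^2+m_2^2+2m_3^2)-\gamma_1,\qquad K_0=|m_+^2+2\gamma_+|^2 .$$

Bobenko and Suris [BS2] developed discrete Euler–Poincaré reduction, which turns discrete Lagrangians on a Lie group into Poisson maps on spaces such as $e(3)^*$. They close by recording that two integrable tops have integrable discretizations in this framework. These are the Euler top (Veselov, Moser–Veselov [MV]) and the Lagrange top [BS1].

Suris later treated the body in a quadratic potential, the Clebsch case and the multidimensional Lagrange top [Su1, Su2]. Hirota and Kimura [HK] found other birational discretizations of the Euler and Lagrange tops. Translations on complex Liouville tori give a general source of Bäcklund transformations, which are usually multivalued [KV].

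To my knowledge, no explicit integrable Lagrangian or birational discretization of the Kowalevski top was known. The closest result I know is Sogo's scheme [Sg]. It conserves $|\gamma|^2$ and $K_0$, but neither the energy nor $l$. That paper ends by asking for an integrable discrete Kowalevski system.

### 1.2 The discrete top

Let $h=2\epsilon\neq0$ be the real time step. Put $\operatorname{cay}X=(1+X)(1-X)^{-1}$, and let $[v]$ be the matrix of $w\mapsto v\times w$. Then $\operatorname{cay}(\epsilon[v])$ is the rotation about $v$ through the angle $2\arctan(\epsilon|v|)$. Define
$$
\begin{aligned}
\mathcal D(m,\gamma)&=\big(m,\ \operatorname{cay}(-\epsilon[m])\,\gamma\big),\\
\mathcal V(m,\gamma)&=(m+\epsilon\, e_1\times\gamma,\ \gamma),\\
\mathcal E(m,\gamma)&=(Zm,\ Z\gamma),\qquad Z=\operatorname{cay}(-\epsilon m_3[e_3]).
\end{aligned}
$$
The **discrete Kowalevski top** is the map
$$\Phi=\mathcal V\circ\mathcal E\circ\mathcal V\circ\mathcal D .$$
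Set $y=\gamma+\epsilon\,\gamma\times m$ and $\kappa=\epsilon^2|\gamma|^2$, and define
$$H_\epsilon=\tfrac12(m_1^2+m_2^2+2m_3^2)-y_1,\qquad k_\epsilon=m_+^2+2y_+-\kappa,\qquad K_\epsilon=|k_\epsilon|^2 .$$

**Theorem A.**

1. The map $\Phi$ is birational and is a real-analytic Poisson diffeomorphism of $e(3)^*$ preserving both Casimirs. It agrees with the time-$h$ Kowalevski flow up to $O(h^2)$. A Poisson conjugate of it agrees with that flow up to $O(h^3)$.
2. The functions $H_\epsilon$ and $K_\epsilon$ are integrals of $\Phi$ and Poisson commute. On every symplectic leaf with $\gamma\ne0$ they are functionally independent and have compact level sets.
3. If $h>0$ and $h^2|\gamma|<4$, then $\Phi$ is the discrete Euler–Poincaré map, in the sense of [BS2], of the real-analytic Lagrangian (10). This Lagrangian is defined on an open dense subset of $SU(2)\times SU(2)$ and has globally invertible Legendre transformations. Its continuous limit is the Kowalevski Lagrangian.

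Thus every orbit is bounded, whatever the time step. By the discrete Liouville theorem [V], a power of $\Phi$ acts as a translation on each torus of a regular level set.

### 1.3 The general family

Fix $p,q\ge1$ and a real $p\times q$ matrix $A$. On skew matrices put $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. Consider triples $(M,N,F)\in so(p)\times so(q)\times\mathbb R^{p\times q}$. Write
$$df=\langle\xi,dM\rangle+\langle\eta,dN\rangle+\operatorname{tr}(Z^TdF),$$
and use primes for a second function $f'$. The semidirect product Lie–Poisson bracket is
$$\{f,f'\}=\langle M,[\xi,\xi']\rangle+\langle N,[\eta,\eta']\rangle+\operatorname{tr}Z^T(\xi'F-F\eta')-\operatorname{tr}Z'^T(\xi F-F\eta). \tag{2}$$
The $so(p,q)$ top [RS, BRS] has Hamiltonian $\frac12\langle M,M\rangle+\frac12\langle N,N\rangle-\operatorname{tr}A^TF$. Its equations are
$$\dot M=FA^T-AF^T,\qquad \dot N=F^TA-A^TF,\qquad \dot F=-MF+FN. \tag{3}$$

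Define $\Psi=\mathcal V_A\circ\mathcal D_2\circ\mathcal V_A\circ\mathcal D_1$, where each factor fixes the variables not shown:
$$
\begin{aligned}
\mathcal D_1&:\ F\mapsto\operatorname{cay}(-\epsilon M)F,\qquad\qquad \mathcal D_2:\ F\mapsto F\operatorname{cay}(\epsilon N),\\
\mathcal V_A&:\ M\mapsto M+\epsilon(FA^T-AF^T),\qquad N\mapsto N+\epsilon(F^TA-A^TF).
\end{aligned}
$$
Put $N_*=N-\epsilon(F^TA-A^TF)$ and
$$
\mathcal L=\mathcal L_\epsilon(M,N_*,F)=\begin{pmatrix}\mu+M&\lambda A+\lambda^{-1}(1+\epsilon\mu)F\\ \lambda A^T+\lambda^{-1}(1-\epsilon\mu)F^T&\mu+N_*\end{pmatrix}. \tag{4}
$$
A hat will denote the value after one step.

**Theorem B.** For all $p,q,A$ and all real $\epsilon\ne0$:

1. The map $\Psi$ is a birational Poisson diffeomorphism, and agrees with the time-$h$ flow of (3) up to $O(h^2)$. It is the discrete Euler–Poincaré map of the elementary Lagrangian (9) for the group $SO(p)\times SO(q)$.
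2. It has a Lax representation $\hat{\mathcal L}\,U=U'\mathcal L$, where $U$ and $U'$ are independent of $\mu$ and have determinant $1$.
3. The coefficients of $\det\mathcal L$ in $\lambda,\mu$ are commuting polynomial integrals. Together with commuting polynomials in the Noether integrals, they make $\Psi$ Liouville integrable on generic symplectic leaves.
4. Suppose that the roots $\mu$ of $\det\mathcal L$ are simple for generic $\lambda$. Let $\mathcal C$ be the compact, possibly disconnected, Riemann surface of the algebraic function $\mu(\lambda)$. Let $\mathcal N$ be the line bundle $\ker\mathcal L$ on $\mathcal C$. Then
$$\hat{\mathcal N}\cong\mathcal N\otimes\mathcal O(2D_+-2D_-),$$
where $D_\pm$ is the part of the zero divisor of $\lambda$ at which $\mu=\pm1/\epsilon$.

For $q=1$, the map $\Psi$ is, up to signs, the rest-frame discrete Lagrange top of [BS1, Su2]. For $(p,q)=(3,2)$ it reduces to $\Phi$ and to a discrete Kowalevski gyrostat in two fields (Section 7).

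**What is new and what is borrowed.** For $p,q\ge2$ the maps, their Lagrangians, their discrete Lax equations and their linearization are new. The deformed integrals have a history in continuous time.

- The Hamiltonian $H_\epsilon$ belongs to Sokolov's family of deformed Kowalevski tops [So].
- The substitution $\gamma\mapsto y$ is one of the Poisson maps studied in [KST].
- Deformed Lax matrices of type (4) are due to Sokolov and Tsiganov [ST], and $r$-matrices for them appear in [Ts].

The logarithmic kinetic term in our Lagrangians comes from [BS1, Su2]. We prove the properties of these objects that we need. Apart from the formalism of [BS2], the proofs use only one external result, the completeness of the integrals of the continuous system (3). It is stated in Section 5.2 and is not needed for Theorem A.

## 2. Proof of Theorem A, parts 1 and 2

**Poisson property and accuracy.** Each of $\mathcal D,\mathcal V,\mathcal E$ is rational, has no real poles, and is inverted by $\epsilon\mapsto-\epsilon$. Let
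$$\chi(s)=\int_0^s2\arctan(\epsilon u)\,du,$$
an even analytic function. By (1), the maps $\mathcal D,\mathcal E,\mathcal V$ are the time-one flows of $\chi(|m|)$, $\chi(m_3)$ and $-\epsilon\gamma_1$ respectively. Hence they are Poisson and preserve the Casimirs.

Since $\chi(|m|)+\chi(m_3)-2\epsilon\gamma_1=hH_0+O(h^3)$, the map $\Phi$ agrees with the Kowalevski flow up to $O(h^2)$. Let $\mathcal S$ be the time-$\frac12$ flow of $\chi(|m|)$. Then $\mathcal S\Phi\mathcal S^{-1}=\mathcal S\mathcal V\mathcal E\mathcal V\mathcal S$ is inverted by $h\mapsto-h$. This forces the $h^2$ term of its local error to vanish.

**Conservation.** Introduce the auxiliary functions
$$
\begin{aligned}
G_\epsilon&=\tfrac12(m_1^2+m_2^2+2m_3^2)-\operatorname{Re}\big((1-i\epsilon m_3)\gamma_+\big)-\tfrac12\epsilon^2\gamma_3^2,\\
j_\epsilon&=m_+^2+2(1+i\epsilon m_3)\gamma_+-\epsilon^2\gamma_+^2 .
\end{aligned}
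$$
Note that $y_+=\gamma_++i\epsilon(\gamma_3m_+-m_3\gamma_+)$. We follow the four factors of $\Phi$ in turn.

*(a)* The map $\mathcal D$ fixes $m$ and sends $\gamma$ to the vector $\tilde\gamma$ with $\tilde\gamma-\epsilon\,\tilde\gamma\times m=\gamma+\epsilon\,\gamma\times m$. Hence
$$H_{-\epsilon}\circ\mathcal D=H_\epsilon,\qquad k_{-\epsilon}\circ\mathcal D=k_\epsilon .$$

*(b)* The map $\mathcal V$ sends $m_+$ to $m_+-i\epsilon\gamma_3$ and $m_3$ to $m_3+\epsilon\gamma_2$. Substituting, we get
$$
\begin{aligned}
G_\epsilon\circ\mathcal V&=H_0+\epsilon(\gamma_2m_3-\gamma_3m_2)=H_{-\epsilon},\\
j_\epsilon\circ\mathcal V&=m_+^2+2\gamma_+-2i\epsilon(\gamma_3m_+-m_3\gamma_+)-\epsilon^2\big(\gamma_3^2+\gamma_+(\gamma_+-2i\gamma_2)\big)=k_{-\epsilon}.
\end{aligned}
$$

*(c)* The map $\mathcal E$ fixes $m_3,\gamma_3$ and multiplies $m_+,\gamma_+$ by $\zeta=(1-i\epsilon m_3)/(1+i\epsilon m_3)$. Hence
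$$G_{-\epsilon}\circ\mathcal E=G_\epsilon,\qquad j_{-\epsilon}\circ\mathcal E=\zeta^2j_\epsilon .$$

*(d)* Replacing $\epsilon$ by $-\epsilon$ in (b) inverts $\mathcal V$. This gives
$$H_\epsilon\circ\mathcal V=G_{-\epsilon},\qquad k_\epsilon\circ\mathcal V=j_{-\epsilon}.$$

Combining (d), (c), (b) and (a), we obtain
$$H_\epsilon\circ\Phi=H_\epsilon,\qquad k_\epsilon\circ\Phi=\Big(\frac{1-i\epsilon m_3'}{1+i\epsilon m_3'}\Big)^2k_\epsilon,\qquad m_3'=m_3+\epsilon\tilde\gamma_2. \tag{5}$$
In particular $K_\epsilon\circ\Phi=K_\epsilon$. Formula (5) is the discrete form of Kowalevski's equation $\dot k_0=-2im_3k_0$.

For example, with $\epsilon=1$ the point $m=(0,1,0)$, $\gamma=(1,1,0)$ goes to $m=(0,-1,1)$, $\gamma=(1,0,1)$. At both points $H_\epsilon=-\frac12$, while $k_\epsilon$ changes from $-1+2i$ to $1-2i$.

**Involution.** For a constant vector $v$, the Hamiltonian $v\cdot y$ generates, by (1),
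$$\dot m=y\times v,\qquad \dot\gamma=\epsilon\,\gamma\times(v\times\gamma),\qquad\text{and hence}\qquad \dot y=\kappa\,v\times m .$$
So, with $\Omega=(m_1,m_2,2m_3)$, the flow of $H_\epsilon$ satisfies
$$\dot m=m\times\Omega+e_1\times y,\qquad \dot y=y\times\Omega-\kappa\, e_1\times m .$$
In particular
$$\dot m_+=-im_3m_+-iy_3,\qquad \dot y_+=iy_3m_+-2im_3y_++i\kappa m_3.$$
Therefore $\dot k_\epsilon=-2im_3k_\epsilon$, and $\{H_\epsilon,K_\epsilon\}=0$.

**Independence and compactness.** A leaf with $\gamma\neq0$ is a connected analytic manifold. It contains the plane $\gamma=(|\gamma|,0,0)$, $m_1=l/|\gamma|$, with coordinates $m_2,m_3$. On this plane the leading homogeneous parts of $H_\epsilon$ and $K_\epsilon$ are $\frac12m_2^2+m_3^2$ and $m_2^4$. Their Jacobian is not identically zero, so the integrals are independent on an open dense subset of the leaf.

Finally, $H_\epsilon\ge\frac12|m|^2-|\gamma|(1+|\epsilon||m|)$, so the level sets are compact. ∎

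## 3. The discrete Lagrangians

We recall what we need from [BS2, Section 2 and Theorem 3.3]. Let $d'$ denote the Lie derivative on a group, defined by $\langle d'f(g),\xi\rangle=\frac{d}{dt}f(ge^{t\xi})|_{t=0}$. A Lagrangian $\mathbb L(g,\hat g)$ defines left-trivialized momenta
$$\Pi=-d_1'\mathbb L,\qquad\hat\Pi=d_2'\mathbb L. \tag{6}$$
When these Legendre transformations are invertible, $(g,\Pi)\mapsto(\hat g,\hat\Pi)$ is a symplectic map.

Suppose that $\mathbb L$ is invariant under left translations by the stabilizer of a vector $a$ in a representation of the group. Then this map descends to the variables $(\Pi,g^{-1}\cdot a)$. The result is the discrete Euler–Poincaré map, and it preserves the semidirect product Lie–Poisson bracket.

For an orthogonal matrix $W$ with $\det(1+W)\ne0$, put
$$\tau(W)=-\frac1\epsilon\log\det\frac{1+W}2 .$$
Such a matrix equals $\operatorname{cay}(\epsilon X)$ for a unique skew $X$, and then $(1+W)^{-1}W=\frac12(1+\epsilon X)$. Hence, for skew $\xi$,
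$$\frac d{dt}\tau(We^{t\xi})\Big|_{t=0}=\frac d{dt}\tau(e^{t\xi}W)\Big|_{t=0}=\langle X,\xi\rangle. \tag{7}$$

### 3.1 Proof of Theorem B, part 1

Each factor of $\Psi$ is rational, has no real poles, and is inverted by $\epsilon\mapsto-\epsilon$. Expansion to first order gives (3).

Let $\tilde F$ be the value of $F$ after $\mathcal D_1$. The value of $N$ used in $\mathcal D_2$ is $\hat N_*$. So $\Psi$ is equivalent to the two half-steps
$$(1+\epsilon M)\tilde F=(1-\epsilon M)F,\qquad \hat N_*-N_*=\epsilon\big((F+\tilde F)^TA-A^T(F+\tilde F)\big), \tag{8a}$$
$$(1+\epsilon\hat N_*)\hat F^T=(1-\epsilon\hat N_*)\tilde F^T,\qquad \hat M-M=\epsilon\big((\tilde F+\hat F)A^T-A(\tilde F+\hat F)^T\big). \tag{8b}$$

Fix $F_0\in\mathbb R^{p\times q}$. For $g=(R,Q)\in SO(p)\times SO(q)$ put $F=R^TF_0Q$, and define
$$\mathbb L(g,\hat g)=\tau(R^T\hat R)+\tau(Q^T\hat Q)+\epsilon\operatorname{tr}\big(A^T\hat R^TF_0(Q+\hat Q)\big). \tag{9}$$
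This function is invariant under the stabilizer of $F_0$. The Lie derivatives of $\operatorname{tr}A^TF$ with respect to $R$ and $Q$ are $FA^T-AF^T$ and $F^TA-A^TF$.

Write $R^T\hat R=\operatorname{cay}(\epsilon X)$, $Q^T\hat Q=\operatorname{cay}(\epsilon Y)$ and $\tilde F=\hat R^TF_0Q$. By (7), equations (6) read
$$
\begin{aligned}
M&=X,& \hat M&=X+\epsilon\big((\tilde F+\hat F)A^T-A(\tilde F+\hat F)^T\big),\\
N&=Y-\epsilon(\tilde F^TA-A^T\tilde F),&\hat N&=Y+\epsilon(\hat F^TA-A^T\hat F).
\end{aligned}
$$
Given $(g,M,N)$, the left column determines first $X$ and then $Y$. Given $(\hat g,\hat M,\hat N)$, the right column determines first $Y$ and then $X$. So both Legendre transformations are globally invertible.

Moreover $Y=\hat N_*$, and the equations become (8a) and (8b). As $F_0$ is arbitrary, $\Psi$ preserves (2) everywhere. ∎

### 3.2 Proof of Theorem A, part 3

View $SU(2)$ as the unit quaternions $w=w_0+w_1\mathbf i+w_2\mathbf j+w_3\mathbf k$, acting on $\mathbb R^3$ by rotations. Identify its Lie algebra with $so(3)\cong\mathbb R^3$ through this action. On the hemisphere $w_0>0$ we have $\tau(w)=-\frac2\epsilon\log w_0$.

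Fix $a\in\mathbb R^3$ with $\epsilon^2|a|<1$. Put $\gamma(g)=g^{-1}\cdot a$ and $z_\theta=\cos\frac\theta2+\mathbf k\sin\frac\theta2$. Define
$$\mathbb L(g,\hat g)=\min_\theta S,\qquad S=\tau(g^{-1}\tilde g)+\tau(z_\theta)+\epsilon\gamma_1(\tilde g)+\epsilon\gamma_1(\hat g),\qquad\tilde g=\hat gz_{-\theta}. \tag{10}$$
The minimum is taken over those $\theta\in(-\pi,\pi)$ for which $g^{-1}\tilde g$ has positive real part.

Let $w=g^{-1}\hat g$. Admissible $\theta$ exist exactly when $w_0+iw_3\notin(-\infty,0]$, and this condition defines the domain of $\mathbb L$. Write $w_0+iw_3=re^{i\phi/2}$ with $r>0$ and $|\phi|<2\pi$. The real part of $g^{-1}\tilde g$ is $r\cos\frac{\theta-\phi}2$. So $\theta$ ranges over the interval given by $|\theta|<\pi$ and $|\theta-\phi|<\pi$.

The function $S$ tends to $+\infty$ at both ends of this interval, and
$$\partial_\theta^2S\ \ge\ \frac1{2\epsilon}\Big(\sec^2\frac\theta2+\sec^2\frac{\theta-\phi}2\Big)-\epsilon|a|\ \ge\ \frac1\epsilon-\epsilon|a|>0. \tag{11}$$
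Hence $S$ has exactly one critical point, a nondegenerate minimum. Thus $\mathbb L$ is real-analytic, and its first derivatives can be computed with $\theta$ held fixed. It is invariant under the stabilizer of $a$.

By (7), the equation $m=-d_1'\mathbb L$ says that $g^{-1}\tilde g$ acts as $\operatorname{cay}(\epsilon[m])$. With $\tilde\gamma=\gamma(\tilde g)$, this means $(m,\tilde\gamma)=\mathcal D(m,\gamma)$.

Since $d'\gamma_1=e_1\times\gamma$, the Lie derivative of $\tau(g^{-1}\tilde g)+\epsilon\gamma_1(\tilde g)$ with respect to $\tilde g$ is $m'=m+\epsilon e_1\times\tilde\gamma$. The equations $\partial_\theta S=0$ and $\hat m=d_2'\mathbb L$, together with $\hat g=\tilde gz_\theta$, now give
$$\tan\frac\theta2=\epsilon m_3',\qquad \hat\gamma=z_{-\theta}\cdot\tilde\gamma,\qquad\hat m=z_{-\theta}\cdot m'+\epsilon\,e_1\times\hat\gamma .$$
This is $(\hat m,\hat\gamma)=\Phi(m,\gamma)$.

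Conversely, any $(g,m)$ determines $\tilde g$, $\theta$ and $\hat g$ uniquely and analytically by these formulas. This $\theta$ is admissible and critical, so it is the minimizer. The same holds starting from $(\hat g,\hat m)$. Hence both Legendre transformations are diffeomorphisms onto $SU(2)\times\mathbb R^3$.

Finally, let $\hat g=ge^{h\Omega}$ with $h\to0$. Since $\partial_\theta S=O(1)$ at $\theta=0$, (11) shows that the minimizer is $\theta=h\sigma$ with $\sigma$ bounded. Therefore
$$h^{-1}\mathbb L\ \longrightarrow\ \min_\sigma\Big(\tfrac12|\Omega-\sigma e_3|^2+\tfrac12\sigma^2\Big)+\gamma_1=\tfrac12\big(\Omega_1^2+\Omega_2^2+\tfrac12\Omega_3^2\big)+\gamma_1 .$$
This is the Kowalevski Lagrangian. ∎

## 4. The Lax representation

We prove part 2 of Theorem B. For a $p\times q$ matrix $X$ put
$$u(X)=\begin{pmatrix}1&\epsilon\lambda^{-1}X\\0&1\end{pmatrix}.$$
Block multiplication gives
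$$
u(F)^T\mathcal L\,u(-F)=
\begin{pmatrix}\mu+M&\lambda A+\lambda^{-1}(1-\epsilon M)F\\ \lambda A^T+\lambda^{-1}F^T(1+\epsilon M)&\mu+N+\epsilon^2\lambda^{-2}F^T(\mu-M)F\end{pmatrix}, \tag{12}
$$
where $N=N_*+\epsilon(F^TA-A^TF)$.

The right side of (12) is unchanged when $(\epsilon,N_*,F)$ is replaced by $(-\epsilon,\hat N_*,\tilde F)$. For the off-diagonal blocks and for $N$, this is exactly (8a). The term $F^T(\mu-M)F$ is unchanged because $\operatorname{cay}(-\epsilon M)$ is orthogonal and commutes with $M$. Consequently
$$\tilde{\mathcal L}:=\mathcal L_{-\epsilon}(M,\hat N_*,\tilde F)=u_1^T\,\mathcal L\,u_1^{-1},\qquad u_1=u(F+\tilde F).$$

Interchanging the two blocks turns $\tilde{\mathcal L}$ into $\mathcal L_\epsilon(\hat N_*,M,\tilde F^T)$, formed with $A^T$ in place of $A$. It also turns (8b) into (8a). The same argument therefore gives
$$\hat{\mathcal L}=u_2\,\tilde{\mathcal L}\,(u_2^T)^{-1},\qquad u_2=u(\tilde F+\hat F).$$
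Thus
$$\hat{\mathcal L}\,U=U'\mathcal L,\qquad U=u_2^Tu_1,\qquad U'=u_2u_1^T .$$
In particular $\det\hat{\mathcal L}=\det\mathcal L$. ∎

To get the usual isospectral form, write $\mathcal L=\mathcal L^{(0)}+\mu\mathcal L^{(1)}$ and $L=(\mathcal L^{(1)})^{-1}\mathcal L^{(0)}$. Then $\hat L=ULU^{-1}$.

## 5. Liouville integrability

We prove part 3 of Theorem B.

### 5.1 Involution

We use $(M,N_*,F)$ as coordinates. Since $\langle F^TA-A^TF,\eta\rangle=\operatorname{tr}A^TF\eta$, this change has two effects on (2). It replaces $Z^T$ by $Z^T-\epsilon\eta A^T$, and likewise for $Z'$. It also replaces $\langle N,[\eta,\eta']\rangle$ by $\langle N_*,[\eta,\eta']\rangle+\epsilon\operatorname{tr}A^TF[\eta,\eta']$. The result is the expression (2), with $N_*$ in place of $N$, plus the term
$$\epsilon\operatorname{tr}A^T(\xi F\eta'-\xi'F\eta). \tag{13}$$
In the rest of this subsection we write $N$ for $N_*$.

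**Notation.** Put $b=(1+\epsilon\mu)/\lambda$ and $c=(1-\epsilon\mu)/\lambda$, and write
$$\mathcal L=\begin{pmatrix}\mathsf m&B\\C&\mathsf n\end{pmatrix},\qquad\mathcal L^{-1}=\begin{pmatrix}X&S\\T&Y\end{pmatrix}.$$
Here $\mathsf m=\mu+M$, $\mathsf n=\mu+N$, $B=\lambda A+bF$ and $C=\lambda A^T+cF^T$. The blocks satisfy
$$
\begin{aligned}
BT&=1-\mathsf mX,& SC&=1-X\mathsf m,& CS&=1-\mathsf nY,& TB&=1-Y\mathsf n,\\
CX&=-\mathsf nT,& XB&=-S\mathsf n,& BY&=-\mathsf mS,& YC&=-T\mathsf m.
\end{aligned} \tag{14}
$$
Take two generic pairs $P=(\lambda,\mu)$ and $P'=(\lambda',\mu')$, and let primes refer to $P'$. It suffices to show that $f=\log\det\mathcal L$ and $f'=\log\det\mathcal L'$ commute.

**Reduction to a symmetry.** From $df=\operatorname{tr}(\mathcal L^{-1}d\mathcal L)$ we get
$$\xi=X^T-X,\qquad\eta=Y^T-Y,\qquad Z^T=bT+cS^T.$$
With $\sigma=\operatorname{diag}(1_p,-1_q)$ we have
$$\mathcal L(\lambda,-\mu)=-\sigma\,\mathcal L(\lambda,\mu)^T\sigma. \tag{15}$$
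So passing from $P'$ to $\check P'=(\lambda',-\mu')$ replaces $(X',Y',b'T',c'S')$ by $(-X'^T,-Y'^T,c'S'^T,b'T'^T)$. The sum of these two quadruples is $(-\xi',-\eta',Z'^T,Z')$.

Define
$$
\begin{aligned}
\varphi(P,P')={}&-\operatorname{tr}MXX'-\operatorname{tr}NYY'+b'\operatorname{tr}T'(XF-FY)\\&-c'\operatorname{tr}S'(F^TX-YF^T)+\epsilon\operatorname{tr}(A^TXF+F^TXA)Y' .
\end{aligned}
$$
By the preceding observation and the invariance of traces under transposition, the bracket given by (2) and (13) is
$$\{f,f'\}=\big(\varphi(P,P')-\varphi(P',P)\big)+\big(\varphi(P,\check P')-\varphi(\check P',P)\big).$$
It remains to prove that $\varphi$ is symmetric.

**Symmetry of $\varphi$.** Put $\Delta=\lambda b'-\lambda'b$ and $\Gamma=\lambda c'-\lambda'c$. Then
$$F=\frac{\lambda B'-\lambda'B}\Delta,\quad A=\frac{b'B-bB'}\Delta,\quad F^T=\frac{\lambda C'-\lambda'C}\Gamma,\quad A^T=\frac{c'C-cC'}\Gamma .$$
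Introduce the scalars
$$\alpha=\frac{\lambda b'}\Delta,\quad\omega=\frac{\lambda c'}\Gamma,\quad r=\frac{2\epsilon}{\Delta\Gamma},\quad t=\lambda c'+\lambda'b,\quad t'=\lambda'c+\lambda b',\quad\delta=\mu-\mu'.$$
The exchange $P\leftrightarrow P'$ sends $(\alpha,\omega,r,t,\delta)$ to $(1-\alpha,1-\omega,r,t',-\delta)$. From $\lambda b=1+\epsilon\mu$ and $\lambda c=1-\epsilon\mu$ we obtain
$$\alpha-\omega=r\delta,\qquad\frac{\lambda'b'}\Delta-\frac{\lambda c}\Gamma=\tfrac12rt'\delta, \tag{16}$$
$$\epsilon(A^TXF+F^TXA)=r\big(-CXB-C'XB'+\tfrac12t\,CXB'+\tfrac12t'\,C'XB\big).$$

Substitute these expressions into $\varphi$, and eliminate $B,C,B',C'$ using (14). With $w=\operatorname{tr}T'(SN-MS)$ and $w'=\operatorname{tr}T(S'N-MS')$, the result is $\varphi=\varphi_1+\varphi_2+\varphi_3+\varphi_4$, where
$$
\begin{aligned}
\varphi_1&=-\operatorname{tr}MXX'-\alpha\operatorname{tr}X\mathsf m'X'+\omega\operatorname{tr}X'\mathsf m'X-r\operatorname{tr}X\mathsf m'X'\mathsf m',\\
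\varphi_2&=-\operatorname{tr}NYY'+\alpha\operatorname{tr}Y'\mathsf n'Y-\omega\operatorname{tr}Y\mathsf n'Y'-r\operatorname{tr}Y\mathsf nY'\mathsf n,\\
\varphi_3&=(\alpha-\omega)(\operatorname{tr}X-\operatorname{tr}Y)+r\operatorname{tr}\mathsf m'X+r\operatorname{tr}\mathsf nY',\\
\varphi_4&=\frac{\lambda'b'}\Delta w-\frac{\lambda'c'}\Gamma w'+\frac r2\big(t\operatorname{tr}\mathsf nT\mathsf m'S'+t'\operatorname{tr}\mathsf nT'\mathsf m'S\big).
\end{aligned}
$$
We show that each of the four parts is symmetric.

By (16) we may put $s=\alpha+r\mu'=\omega+r\mu$. The exchange sends $s$ to $s'=1-\alpha+r\mu=1-\omega+r\mu'$. Expanding gives the symmetric expressions
$$
\begin{aligned}
\varphi_1&=-s'\operatorname{tr}MXX'-s\operatorname{tr}MX'X-r\mu\mu'\operatorname{tr}XX'-r\operatorname{tr}MXMX',\\
\varphi_2&=-s'\operatorname{tr}NYY'-s\operatorname{tr}NY'Y-r(\mu^2-\mu\mu'+\mu'^2)\operatorname{tr}YY'-r\operatorname{tr}NYNY'.
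\end{aligned}
$$

By (14), $\operatorname{tr}\mathsf mX-\operatorname{tr}\mathsf nY=p-q$. Hence
$$\varphi_3=r\big(p-q+\operatorname{tr}\mathsf nY+\operatorname{tr}\mathsf n'Y'-\delta\,(\operatorname{tr}Y-\operatorname{tr}Y')\big),$$
which is also symmetric.

Finally, $\operatorname{tr}\mathsf nT'\mathsf m'S-\operatorname{tr}\mathsf n'T'\mathsf mS=-\delta w$. So the terms of $\varphi_4(P,P')-\varphi_4(P',P)$ that contain $S$ and $T'$ add up to
$$\Big(\frac{\lambda'b'}\Delta-\frac{\lambda c}\Gamma-\tfrac12rt'\delta\Big)w,$$
which vanishes by (16). The terms that contain $S'$ and $T$ are obtained from these by the exchange and a change of sign, so they vanish too. This proves that the coefficients of $\det\mathcal L$ commute.

### 5.2 Completeness

We return to the coordinates $(M,N,F)$. Let
$$\mathfrak k_A=\{(\xi,\eta)\in so(p)\oplus so(q):\ \xi A=A\eta\}.$$
The Noether integrals are the functions $\langle M,\xi\rangle+\langle N,\eta\rangle$ with $(\xi,\eta)\in\mathfrak k_A$. They are fixed by $\mathcal D_1$ and $\mathcal D_2$, and $\mathcal V_A$ changes them by $\epsilon\operatorname{tr}(\xi A-A\eta)^TF=0$. Their flows conjugate $\mathcal L$ by block-diagonal orthogonal matrices, so they commute with $\det\mathcal L$.

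The Lie algebra $\mathfrak k_A$ is compact. By [MF], its dual carries a complete commuting family $\mathcal M$ of homogeneous polynomials. We regard these as polynomials in the Noether integrals. Let $\mathcal F_\epsilon$ consist of $\mathcal M$ and the coefficients of $\det\mathcal L$. It is a commuting family of integrals of $\Psi$.

At $\epsilon=0$, the matrix (4) is $\mu$ plus the Lax matrix of [RS]. We use Bolsinov's completeness theorem [Bo, Theorem 1.5], applied to the symmetric pair $(so(p,q),\,so(p)\oplus so(q))$, in the following form.

> Let $n=p+q$. The bracket (2) has generic corank $\lfloor n/2\rfloor$. For every $A$, the family $\mathcal F_0$ is complete, that is, it contains $\frac12\big(\binom n2+\lfloor n/2\rfloor\big)=\lfloor n^2/4\rfloor$ independent functions.

The members of $\mathcal F_\epsilon$ are polynomial in $\epsilon$. So $\mathcal F_\epsilon$ contains at least $\lfloor n^2/4\rfloor$ independent functions when $\epsilon$ is small. For $s\ne0$, the scaling
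$$(M,N,F,\lambda,\mu,\epsilon)\mapsto(sM,\,sN,\,s^2F,\,s\lambda,\,s\mu,\,\epsilon/s)$$
multiplies $\mathcal L$ by $s$. The number of independent functions is therefore the same for all $\epsilon\neq0$. Hence $\mathcal F_\epsilon$ is complete for every $\epsilon$. ∎

## 6. Linearization

We prove part 4 of Theorem B. Let $\psi=(\psi_1,\psi_2)$ be a meromorphic solution of $\mathcal L\psi=0$ on $\mathcal C$, nonzero on each component. Define its order at a point as the least order of its entries, and let $(\psi)$ be the resulting divisor. Then $\mathcal N\cong\mathcal O((\psi))$.

By Section 4, $\tilde\psi=u_1\psi$ solves $\tilde{\mathcal L}\tilde\psi=0$. Since $F+\tilde F=2(1+\epsilon M)^{-1}F$, we have
$$\tilde\psi_1=\psi_1+2\epsilon\lambda^{-1}(1+\epsilon M)^{-1}F\psi_2,\qquad\tilde\psi_2=\psi_2. \tag{17}$$
We claim that $(\tilde\psi)=(\psi)+D_+-D_-$.

Wherever $\lambda\ne0$, including $\lambda=\infty$, the matrix $u_1$ is holomorphic and invertible, so the orders agree. Let $x$ be a zero of $\lambda$ of order $e$. Rescale $\psi$ locally so that $v=\psi(x)$ is finite and nonzero. The equation $\mathcal L\psi=0$ reads
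$$
\begin{aligned}
(1+\epsilon\mu)F\psi_2&=-\lambda(\mu+M)\psi_1-\lambda^2A\psi_2,\\
(1-\epsilon\mu)F^T\psi_1&=-\lambda(\mu+N_*)\psi_2-\lambda^2A^T\psi_1 .
\end{aligned}
$$

*Suppose $\mu(x)\ne-1/\epsilon$*, where $\mu(x)=\infty$ is allowed. The first equation gives $F\psi_2=O(\lambda)$. By (17), $\operatorname{ord}_x\tilde\psi\ge\operatorname{ord}_x\psi$.

*Suppose $\mu(x)=-1/\epsilon$.* The second equation gives $F^Tv_1=0$. We show that $Fv_2\neq0$. If $Fv_2=0$, multiply $\mathcal L\psi=0$ on the left by the constant row $\bar v^T$. Since $F$ is real, the terms containing $\lambda^{-1}$ disappear. Evaluating at $x$ gives
$$\mu(x)|v|^2+\bar v^T\operatorname{diag}(M,N_*)\,v=0.$$
The second term is purely imaginary and the first is real and nonzero, a contradiction. So $Fv_2\ne0$, and (17) gives $\operatorname{ord}_x\tilde\psi=\operatorname{ord}_x\psi-e$.

The passage from $\tilde{\mathcal L}$ back to $\mathcal L$ is the same half-step with $-\epsilon$ in place of $\epsilon$. Hence $\operatorname{ord}_x\psi\ge\operatorname{ord}_x\tilde\psi$ if $\mu(x)\ne1/\epsilon$, and $\operatorname{ord}_x\psi=\operatorname{ord}_x\tilde\psi-e$ if $\mu(x)=1/\epsilon$. Together these four statements prove the claim.

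After the blocks are interchanged, the second half-step has the same form as the first, with the same $\epsilon$ and $\mu$. It adds $D_+-D_-$ once more. So $(U\psi)=(\psi)+2D_+-2D_-$, as required. ∎

By (15), the involution $\mu\mapsto-\mu$ exchanges $D_+$ and $D_-$. The shift therefore has degree zero. It depends only on $\epsilon$ and the conserved curve.

## 7. The gyrostat, two fields, and the spectral curve of $\Phi$

Take $p=3$, $q=2$ and $A=(e_1\ e_2)$. Write
$$M=[m],\qquad N=-\nu J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Since $[e_3]A=AJ$, the circle action $(R,Q)\mapsto(Re^{\theta[e_3]},Qe^{\theta J})$ is a symmetry of (9) and of each factor of $\Psi$. Its momentum is $m_3-\nu$. As in the continuous theory [BRS], we reduce at the level $\nu=m_3+\rho$, where $\rho$ is a constant.

The slice $Q=1$ identifies the reduced space with $T^*SO(3)$, with its canonical symplectic form. On this slice, $F=(\gamma\ \beta)$ consists of two vectors fixed in space, seen from the body. The maps $\mathcal D_1$ and $\mathcal V_A$ preserve the slice. The map $\mathcal D_2$ turns $Q$ through the angle $-2\arctan\epsilon\nu$, and we return to the slice by the circle action. The reduced factors are therefore as follows.

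- $\mathcal D_1$ multiplies $\gamma$ and $\beta$ by $\operatorname{cay}(-\epsilon[m])$.
- $\mathcal V_A$ adds $\epsilon(e_1\times\gamma+e_2\times\beta)$ to $m$.
- $\mathcal D_2$ multiplies $m$, $\gamma$ and $\beta$ by $\operatorname{cay}(-\epsilon(m_3+\rho)[e_3])$.

Call the reduced map $\Phi_\rho$. It discretizes the Kowalevski gyrostat in two fields, whose Hamiltonian is
$$\tfrac12|m|^2+\tfrac12(m_3+\rho)^2-\gamma_1-\beta_2 .$$
For $\beta=0$ and $\rho=0$ it is $\Phi$. The circle action conjugates $\mathcal L$ by matrices independent of $\lambda$ and $\mu$. Hence the Lax representation, the commuting integrals and the linearization all descend to $\Phi_\rho$.

**Corollary C.** The birational Poisson map $\Phi_\rho$ is Liouville integrable on $T^*SO(3)$ for generic fields and generic $\rho$. With one field ($\beta=0$), it is Liouville integrable for every $\rho$, on every leaf of $e(3)^*$ with $\gamma\ne0$.

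*Proof.* For generic $F_0$, Theorem B gives four independent commuting integrals on $T^*(SO(3)\times SO(2))$, one of which is the momentum $m_3-\nu$. Three remain independent after reduction at a generic level.

Now let $\beta=0$ and $z=\lambda^2$. Put $b_1=\lambda e_1+\lambda^{-1}y$, $b_2=\lambda e_2$ and $s=1+\kappa/z$. By (12),
$$\det\mathcal L=\det\begin{pmatrix}\mu+[m]&b_1&b_2\\b_1^T&s\mu&\nu\\b_2^T&-\nu&\mu\end{pmatrix}.$$
For real $\lambda$, expanding this determinant gives
$$\mu^{-1}\det\mathcal L=s\mu^4+\big(s|m|^2+\nu^2-|b_1|^2-s|b_2|^2\big)\mu^2+|b_1\times b_2-\nu m|^2-(m\cdot b_1)^2-s(m\cdot b_2)^2.$$
We have $m\cdot y=l$ and $|y|^2=\kappa|m|^2+c_\epsilon$, where $c_\epsilon=|\gamma|^2-\epsilon^2l^2$. Therefore
$$\mu^{-1}\det\mathcal L=\Big(1+\frac\kappa z\Big)\mu^4+\Big(2H-\kappa-2z-\frac{c_\epsilon}z\Big)\mu^2+z^2+(\rho^2-2H)z+I-\frac{l^2}z, \tag{18}$$
where
$$
\begin{aligned}
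H&=\tfrac12|m|^2+\tfrac12\nu^2-y_1,\\
I&=(\nu m_1+y_3)^2+\nu^2m_2^2+(y_1-\nu m_3)^2-2lm_1-\kappa m_2^2 .
\end{aligned}
$$
So $H$ and $I$ are commuting integrals. On the plane used at the end of Section 2, their leading parts are $\frac12m_2^2+m_3^2$ and $m_3^2(m_2^2+m_3^2)$, which are independent. ∎

For $\rho=0$ we have $H=H_\epsilon$ and
$$I=\big(H_\epsilon+\tfrac12\kappa\big)^2-\tfrac14K_\epsilon+c_\epsilon .$$
So (18) gives a second derivation of the integrals in Theorem A.

Multiplying (18) by $z$ and setting $z=0$ gives $(\epsilon^2\mu^2-1)(|\gamma|^2\mu^2+l^2)$. When $l\ne0$ the roots are distinct and nonzero, so part 4 of Theorem B applies. In that case, one step of the discrete Kowalevski top is the translation by $2(P_+-P_-)$, where $P_\pm$ are the points $(\lambda,\mu)=(0,\pm2/h)$ of the spectral curve.
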